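# Blow-up for a viscoelastic wave equation with a relaxation kernel of arbitrary mass: the sharp threshold and a dichotomy at all energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Rammaha and Sakuntasathien proved blow-up for a wave equation with infinite memory, damping $|u_t|^{m-1}u_t$ and source $|u|^{p-1}u$. They assume $p>\max\{m,\sqrt{k(0)}\}$ and an initial energy below a level $M$ that is smaller than the depth $d$ of the potential well. We remove the condition $p>\sqrt{k(0)}$, raise the threshold to $E(0)\le d$, and show that $d$ is optimal for every kernel. At every higher energy, we prove that a sufficiently large quadratic energy forces blow-up, whatever the direction of the initial velocity. Finally, every solution either blows up in finite time or converges strongly to the set of stationary solutions.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain. We study

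$$
\begin{cases}
u_{tt}-k(0)\Delta u-\displaystyle\int_0^\infty k'(s)\Delta u(t-s)\,ds+|u_t|^{m-1}u_t=|u|^{p-1}u, & t>0,\\
u=0 \text{ on }\partial\Omega,\qquad u(t)=u_0(t)\text{ for } t\le 0.
\end{cases}\tag{1.1}
$$

Put $V=H_0^1(\Omega)$, with $\langle u,v\rangle=\int_\Omega\nabla u\cdot\nabla v$ and $\|u\|_V=\|\nabla u\|_2$. Write $(u,v)=\int_\Omega uv$ and $\mu=-k'$. Our standing hypotheses are Assumption 1.1 of [6], together with $p>m$:

* $1\le m<p$ and $q:=p\,\frac{m+1}{m}<6$. Hence $p+1<q$ and $p<5$.
* $\mu\in C^1([0,\infty))\cap L^1(0,\infty)$, $\mu>0$, $\mu'\le0$, and $k(\infty)=1$.
* $\int_0^\infty\mu(s)\big(\|u_0(-s)\|_V^2+\|\partial_tu_0(-s)\|_2^2\big)ds<\infty$, and $u_0$, $\partial_tu_0$ are weakly continuous at $0$ in $V$, $L^2$ respectively.

The condition $p>m$ is necessary for blow-up [8]. With $w(t,s)=u(t)-u(t-s)$, the quadratic and total energies are

$$
\mathscr E(t)=\frac12\Big(\|u_t\|_2^2+\|u\|_V^2+\int_0^\infty\mu(s)\|w(t,s)\|_V^2\,ds\Big),\qquad
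E(t)=\mathscr E(t)-\frac{\|u\|_{p+1}^{p+1}}{p+1}.
$$

Let $\gamma$ be the best constant in $\|v\|_{p+1}\le\gamma\|v\|_V$, and set

$$
y_0=\tfrac12\gamma^{-\frac{2(p+1)}{p-1}},\qquad d=\frac{p-1}{p+1}\,y_0,\qquad J(v)=\frac12\|v\|_V^2-\frac{\|v\|_{p+1}^{p+1}}{p+1}.
$$

Thus $d$ is the depth of the potential well of Payne and Sattinger [15]. We say that $u$ *blows up* if its lifespan $T_{\max}$ is finite. In that case $\|\nabla u(t)\|_2\to\infty$ as $t\uparrow T_{\max}$ (see Section 2).

### 1.2 Previous results

Using the method of Georgiev and Todorova [4], Guo, Rammaha and Sakuntasathien [6] proved blow-up when

$$
p>\sqrt{k(0)},\qquad \mathscr E(0)>y_0,\qquad E(0)<M:=\Big(\frac{\sqrt{k(0)}+1}{2}\Big)^{\frac2{p-1}}\frac{p-\sqrt{k(0)}}{p-1}\,d .
$$

Here $M<d$, and $M\to0$ as $k(0)\uparrow p^2$. The condition $\mathscr E(0)>y_0$ is automatic when $E(0)<0$. In [7] they proved global existence in the stable part of the well for $E(0)<d$.

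Sun, Liu and Wu [16] obtained blow-up for suitable data of arbitrarily high energy. Lin, Yan, You and Cavalcanti [11] proved such results for combined power sources that are stronger than the dissipation.

For the finite-memory equation with principal part $-\Delta u+\int_0^t\tilde\mu(t-s)\Delta u(s)\,ds$, the restriction $p>\sqrt{k(0)}$ becomes Messaoudi's condition [12, 13]

$$
\int_0^\infty\tilde\mu<1-p^{-2}.\tag{1.2}
$$

This condition, or its non-strict version, is still assumed in the recent work of Liao and Zhang [9, 10] on logarithmic sources. In our notation, the high-energy criterion of [9] requires $(u(0),u_t(0))\ge C(1+E(0)_+)^{1-\alpha'}$ for some $\alpha'<\alpha$, where

$$
\alpha:=\min\Big\{\frac{p-1}{2(p+1)},\ \frac{p-m}{m(p+1)}\Big\}.
$$

Gerbi and Said-Houari [5] state growth and blow-up results without (1.2) for a different problem, with finite memory and dynamic boundary conditions. For equations without memory, boundedness of global solutions is studied in [1, 3, 17].

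To my knowledge, three questions about (1.1) were open:

1. Does negative energy force blow-up when $k(0)>p^2$?
2. Does $\mathscr E(0)>y_0$ force blow-up when $M\le E(0)\le d$?
3. Can a global solution be unbounded?

### 1.3 New results

No upper bound on $k(0)$ and no decay rate of $\mu$ is assumed below.

**Theorem 1 (sharp threshold).**

(a) *Let $E(0)\le d$. Then $u$ blows up if and only if $\mathscr E(0)>y_0$. In particular, every solution with $E(0)<0$ blows up.*

(b) *For every kernel and every $\delta>0$, there is a global solution with $E(0)<d+\delta$ and $\mathscr E(0)>y_0$.*

The "only if" part of (a) is the standard potential-well argument; compare [7].

**Theorem 2 (all higher energies).** *Let $\beta=\frac{5-p}{6-q}$. If $m\ge2$, one may instead take any $\beta>1$. There is $C_*=C_*(\Omega,k,p,m,\beta)$ such that a solution with $E(0)\ge d$ blows up whenever*

$$
\text{(i)}\quad \mathscr E(0)>C_*E(0)^\beta\qquad\text{or}\qquad\text{(ii)}\quad (u(0),u_t(0))>C_*E(0)^{1-\alpha}.
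$$

**Theorem 3 (dichotomy).** *If $u$ does not blow up, then $E(t)\downarrow E_\infty\ge0$ and*

$$
\sup_{t\ge0}\mathscr E(t)\le C(1+E(0))^\beta,\qquad C=C(\Omega,k,p,m,\beta).
$$

*Moreover, the set $\mathcal S=\{\psi\in V:-\Delta\psi=|\psi|^{p-1}\psi,\ J(\psi)=E_\infty\}$ is nonempty, and*

$$
\|u_t(t)\|_2+\int_0^\infty\mu(s)\|w(t,s)\|_V^2\,ds+\operatorname{dist}_V(u(t),\mathcal S)\longrightarrow0\qquad(t\to\infty).
$$

Criterion (ii) is the analogue for (1.1) of the criterion in [9], at the endpoint exponent and without the kernel condition.

Criterion (i) needs no sign condition on $(u(0),u_t(0))$. For example, fix $0\ne\xi\in V$ and $\eta\in C_c^\infty(\mathbb R)$ with $\eta(0)=0$, $\eta'(0)=1$, and let $u_0(t)=(A-B\eta(t))\xi$. Given any level $E_0\ge d$ and any large $A$, there is $B>0$ with $E(0)=E_0$. For large $A$ these data satisfy (i), although $(u(0),u_t(0))<0$.

Since $\mathscr E\ge E$, the global solutions constructed for Theorem 1(b), with $\delta$ large, show that no exponent $\beta<1$ is possible. So for $m\ge2$ the range of $\beta$ is optimal except possibly for the endpoint. I do not claim optimality for $m<2$.

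**Method.** The proof in [6] estimates the memory term at each fixed time by Young's inequality, which is where $p>\sqrt{k(0)}$ arises. We integrate against a time weight first. A nonlocal Hardy inequality then bounds the memory term by essentially *twice* the memory dissipation, whatever the mass of the kernel. The source supplies $p+1>2$ times that dissipation.

The weights come from the test-function method of Mitidieri and Pohozaev [14]. The Hardy inequality is proved by a ground-state substitution, a device used for nonlocal forms by Frank and Seiringer [2]. Pointwise bounds follow from a second virial estimate, with a truncated multiplier, on a suitably selected short time interval.

## 2. Preliminaries

Write $f(y)=|y|^{p-1}y$, $g(y)=|y|^{m-1}y$, $\kappa(t)=\int_t^\infty\mu$, and $\ell=\kappa(0)=k(0)-1$. Define the following functions of $t$:

$$
X=\|u\|_V^2,\qquad P=\|u\|_{p+1}^{p+1},\qquad h=\|u_t\|_{m+1},\qquad Y=(u,u_t),
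$$

$$
W=\int_0^\infty\mu(s)\|w(t,s)\|_V^2\,ds,\qquad D=-\frac12\int_0^\infty\mu'(s)\|w(t,s)\|_V^2\,ds\ge0,
$$

$$
H=\int_0^\infty\mu(s)X(t-s)\,ds,\qquad Z=\int_0^\infty\mu(s)u(t-s)\,ds\in V .
$$

Expanding the square and using Cauchy–Schwarz gives

$$
W=\ell X-2\langle Z,u\rangle+H,\qquad \|Z\|_V^2\le\ell H,\qquad H\le2W+2\ell X\le4k(0)\mathscr E.\tag{2.1}
$$

We use the following local theory from [8], also recalled in [6].

> Problem (1.1) has a unique maximal weak solution, with $u\in C([0,T_{\max});V)$, $u_t\in C([0,T_{\max});L^2)$ and $h\in L^{m+1}_{\rm loc}([0,T_{\max}))$. For every $\varphi\in C([0,T];V)$ with $\varphi_t\in C([0,T];L^2)$, where $T<T_{\max}$, the function $(u_t,\varphi)$ is absolutely continuous and
> $$\tfrac{d}{dt}(u_t,\varphi)=(u_t,\varphi_t)-k(0)\langle u,\varphi\rangle+\langle Z,\varphi\rangle-(g(u_t),\varphi)+(f(u),\varphi).\tag{2.2}$$
> The energy identity
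> $$E(t)+\int_0^t(h^{m+1}+D)=E(0)\tag{2.3}$$
> holds. The local existence time depends only on an upper bound for $\mathscr E(0)$.

The additional integrability conditions in [8], on test functions and for uniqueness, are automatic because $m<p<5$. If $T_{\max}<\infty$, the last statement gives $\mathscr E(t)\to\infty$. Since $\mathscr E\le E(0)+CX^{(p+1)/2}$, also $X(t)\to\infty$.

A time translate of a solution is a solution, so any estimate at time $0$ can be applied at later times. Constants $C,c>0$ depend only on $\Omega,k,p,m$ and on auxiliary parameters that have been fixed. They never depend on the solution.

Taking $\varphi=u$ in (2.2) and using (2.1), we obtain the virial identity

$$
Y'=\|u_t\|_2^2-X-W-Q-(g(u_t),u)+P,\tag{2.4}
$$

where

$$
Q:=\langle Z,u\rangle-H=\tfrac12(\ell X-H-W).
$$

We also need the derivative of $H$. By Tonelli's theorem,

$$
\int_0^t\!\int_{-\infty}^{t'}-\mu'(t'-\tau)X(\tau)\,d\tau\,dt'=H(0)-H(t)+\mu(0)\int_0^tX .
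$$

Hence $H$ is locally absolutely continuous and $H'(t)=\int_0^\infty\mu'(s)\big(X(t-s)-X(t)\big)ds$. Since $X(t-s)-X(t)=\|w\|_V^2-2\langle w,u(t)\rangle$, for every $K>0$ we have

$$
|H'|\le2D+2\sqrt{2\mu(0)DX}\le(2+K)D+\frac{2\mu(0)}{K}X.\tag{2.5}
$$

## 3. A Hardy inequality for the memory term

For an integer $n\ge2$ and $0<T<T_{\max}$, put

$$
a(t)=(1-t/T)^n\quad(0\le t\le T),\qquad a(t)=1\quad(t\le0).
$$

On $[0,T)$ set

$$
r=T-t,\qquad \Phi=a^2,\qquad \phi=-\Phi'=\frac{2n}{r}\Phi .
$$

Then $\phi$ is a probability density on $[0,T]$, with $\phi\le\phi(0)=2n/T$ and $\phi(T)=0$. In Sections 3 and 4, integrals without limits are over $[0,T]$.

**Lemma 4.** *We have*

$$
\int\phi\,Q\le2\int\Phi D+\frac12\int\phi\,\Big(\kappa(t)+\frac\ell n\Big)X .
$$

*Proof.* For $0<t<T$ and $\tau<t$, let

$$
\rho(t,\tau)=-a(t)\,\partial_t\big[a(t)\mu(t-\tau)\big]=\tfrac12\phi(t)\mu(t-\tau)-\Phi(t)\mu'(t-\tau)\ge0 .
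$$

For vectors $x,y$ in a Hilbert space and $\omega>0$,

$$
\|x-y\|^2\ge(1-\omega)\|x\|^2+(1-\omega^{-1})\|y\|^2 .
$$

Taking $\omega=a(t)/a(\tau)$ gives

$$
\frac12\int\phi W+2\int\Phi D=\iint\rho\,\|u(t)-u(\tau)\|_V^2\,d\tau\,dt\ge S_1+S_2,\tag{3.1}
$$

where

$$
S_1=\iint\rho\,\Big(1-\frac{a(t)}{a(\tau)}\Big)X(t),\qquad S_2=\iint\rho\,\Big(1-\frac{a(\tau)}{a(t)}\Big)X(\tau).
$$

Each integrand has a fixed sign, so Tonelli's theorem applies. The integral $S_1$ is finite because $\int_{-\infty}^t\rho\,d\tau$ is bounded.

*The term $S_2$.* Let $\tau_+=\max\{\tau,0\}$. Since $a(\tau_+)=a(\tau)$ and $a(T)=0$, integration by parts in $t$ gives

$$
\int_{\tau_+}^T\rho\,\Big(1-\frac{a(\tau)}{a(t)}\Big)dt
=\int_{\tau_+}^T\big(a(\tau)-a(t)\big)\,\partial_t\big[a(t)\mu(t-\tau)\big]dt
=-\frac12\int_{\tau_+}^T\phi(t)\mu(t-\tau)\,dt .
$$

Therefore $S_2=-\frac12\int\phi H$.

*The term $S_1$.* Fix $t$ and let $\omega(s)=a(t)/a(t-s)$. Since $\omega(0)=1$ and $\mu(\infty)=0$, the coefficient of $X(t)$ in $S_1$ is

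$$
\int_0^\infty\big(\tfrac12\phi\,\mu(s)-\Phi\,\mu'(s)\big)(1-\omega(s))\,ds
=\int_0^\infty\mu(s)\big[\tfrac12\phi\,(1-\omega(s))-\Phi\,\omega'(s)\big]ds .
$$

For $s>t$ we have $\omega(s)=a(t)$, so the bracket is nonnegative. For $s<t$, put $x=r/(r+s)\in(0,1]$. Then $\omega=x^n$ and $-\omega'=(n/r)x^{n+1}$, so the bracket equals

$$
\tfrac12\phi\,\big(1-x^n(1-x)\big)\ge\tfrac12\phi\,(1-1/n).
$$

Since $\int_0^t\mu=\ell-\kappa(t)$, we obtain $S_1\ge\frac12\int\phi\,(\ell-\kappa-\ell/n)X$.

Insert both results in (3.1) and use $Q=\frac12(\ell X-H-W)$. ∎

The coefficient $\kappa(t)$ is not small near $t=0$. The next lemma absorbs this contribution, uniformly in the data.

**Lemma 5.** *Let $\varepsilon>0$ and $n\ge\max\{2,2\ell/\varepsilon\}$. There is $T_0=T_0(\varepsilon,n,k)\ge2$ such that, for $T_0\le T<T_{\max}$,*

$$
\int\phi\,Q\le(2+\varepsilon)\int\Phi D+2\varepsilon\int\phi\,\mathscr E .
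$$

*Proof.* Choose $s_0>0$ with $\kappa(s_0)\le\varepsilon/2$, and let $T\ge4s_0$. We have $X\le2\mathscr E$, $\phi\le2n/T$ and $\mu(s_0)\int_0^{s_0}X\le H(s_0)$. So Lemma 4 gives

$$
\int\phi\,Q\le2\int\Phi D+\varepsilon\int\phi\,\mathscr E+\frac{n\ell}{\mu(s_0)}\cdot\frac{H(s_0)}T .\tag{3.2}
$$

Average the inequality $H(s_0)\le H(t)+\int_0^{T/2}|H'|$ over $t\in[T/4,T/2]$. Use (2.1), and (2.5) with $K=\delta T$ for some $\delta>0$. On $[0,T/2]$ we have $\Phi\ge4^{-n}$ and $\phi\ge4^{-n}/T$. Hence

$$
\frac{H(s_0)}T\le4^n\Big[\Big(\frac2T+\delta\Big)\int\Phi D+\frac{16k(0)+4\mu(0)/\delta}{T}\int\phi\,\mathscr E\Big].
$$

Choose first $\delta$ small and then $T_0$ large. The last term of (3.2) is then at most $\varepsilon\int\Phi D+\varepsilon\int\phi\,\mathscr E$. ∎

## 4. The weighted virial inequality and the sharp threshold

Put

$$
b_1=\frac{2(p+1)}{p-1},\qquad b_2=\frac{m(p+1)}{p-m},
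$$

so that $b_1,b_2>1$ and $\alpha=1/\max\{b_1,b_2\}$. Take $\varepsilon>0$ so small that

$$
\lambda:=(1-2\varepsilon)(p+1)>2+2\varepsilon,
$$

and fix an integer $n\ge\max\{b_1,b_2,2\ell/\varepsilon\}$.

**Proposition 6.** *There is $C$, independent of $T$, such that for $0<T<T_{\max}$,*

$$
\frac{2n}TY(0)+(\lambda-2)\int\phi\,\mathscr E+\lambda\int\Phi D\le\lambda E(0)+\int\phi\,Q+C\big(T^{-b_1}+T^{-b_2}\big).\tag{4.1}
$$

*For $T_0\le T<T_{\max}$,*

$$
\frac{2n}TY(0)+(\lambda-2-2\varepsilon)\int\phi\,\mathscr E\le\lambda E(0)+\frac CT.\tag{4.2}
$$

*Proof.* Multiply (2.4) by $\phi$ and integrate by parts:

$$
\frac{2n}TY(0)+\int\phi\,\big(\|u_t\|_2^2+P-X-W-Q\big)=-\int\phi'Y+\int\phi\,(g(u_t),u).
$$

We have $|\phi'|\le2n\phi/r$, $\phi/\Phi=2n/r$ and $2\le m+1<p+1$. The inequalities of Hölder and Young therefore give

$$
|\phi'Y|\le\phi\,\big(\|u_t\|_2^2+n^2r^{-2}\|u\|_2^2\big)\le\phi\,\big(\|u_t\|_2^2+\varepsilon P+Cr^{-b_1}\big),
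$$

$$
\phi\,|(g(u_t),u)|\le\varepsilon\Phi h^{m+1}+C\phi\,r^{-m}\|u\|_{m+1}^{m+1}\le\varepsilon\Phi h^{m+1}+\phi\,\big(\varepsilon P+Cr^{-b_2}\big).
$$

Also $\int\phi\,r^{-b_i}=\frac{2n}{2n-b_i}T^{-b_i}$ and $X+W\le2\mathscr E$. Hence

$$
\frac{2n}TY(0)+\int\phi\,\big((1-2\varepsilon)P-2\mathscr E\big)\le\int\phi\,Q+\varepsilon\int\Phi h^{m+1}+C\big(T^{-b_1}+T^{-b_2}\big).
$$

By $P=(p+1)(\mathscr E-E)$ and (2.3),

$$
(1-2\varepsilon)\int\phi P=\lambda\int\phi\,\mathscr E-\lambda E(0)+\lambda\int\Phi\,(h^{m+1}+D).
$$

This proves (4.1), since $\lambda>\varepsilon$. Lemma 5 then gives (4.2), since $\lambda>2+\varepsilon$ and $T\ge2$. ∎

**Corollary 7.** *If $u$ is global, then for every $t_0\ge0$,*

$$
\inf_{t\ge t_0}\mathscr E(t)\le\frac{p+1}{p-1}E(t_0).\tag{4.3}
$$

*In particular, $E(t)\ge0$ for all $t\ge0$.*

*Proof.* Apply (4.2) to $u(t_0+\cdot)$ and use $\int\phi=1$. Let $T\to\infty$, and then $\varepsilon\to0$. ∎

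**Proof of Theorem 1(a).** Sobolev's inequality gives $E\ge F(\mathscr E)$, where

$$
F(y)=y-\frac{(2\gamma^2y)^{(p+1)/2}}{p+1}=y-\frac{2y}{p+1}\Big(\frac y{y_0}\Big)^{\frac{p-1}2}.
$$

This function has its strict maximum $d$ at $y_0$ and is nonnegative on $[0,y_0]$. In particular, $E(0)<0$ implies $\mathscr E(0)>y_0$.

Suppose that $E(0)\le d$, that $\mathscr E(0)>y_0$, and that $u$ is global. We claim that there is $t_0\ge0$ with $E(t_0)<d$ and $\mathscr E(t_0)>y_0$.

If $E(0)<d$, take $t_0=0$. Suppose $E(0)=d$. As long as $E(t)=d$, identity (2.3) forces $u_t=0$, so $P$ and $\mathscr E$ stay constant. By (4.3), this cannot last for all time. A time $t_0$ slightly after the last time at which $E=d$ has the required properties.

For $t\ge t_0$ we have $F(\mathscr E(t))\le E(t_0)<d$, so $\mathscr E(t)\ne y_0$. By continuity, $\mathscr E(t)>y_0$ for all $t\ge t_0$. This contradicts (4.3), whose right side is less than $y_0$.

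Conversely, let $E(0)\le d$ and $\mathscr E(0)\le y_0$. If $\mathscr E$ stays below $y_0$, the solution is global. Otherwise $\mathscr E(t_1)=y_0$ for some $t_1$, and

$$
d\ge E(t_1)\ge y_0-\frac{(\gamma^2X(t_1))^{(p+1)/2}}{p+1}\ge F(y_0)=d .
$$

Equality holds throughout. Hence $u_t(t_1)=0$, $W(t_1)=0$, and $\psi=u(t_1)$ is a Sobolev extremal with $\|\psi\|_V^2=\|\psi\|_{p+1}^{p+1}=2y_0$. Its Euler–Lagrange equation is $-\Delta\psi=f(\psi)$. By uniqueness, $u(t)=\psi$ for all $t\ge t_1$, so $u$ is global. ∎

**Proof of Theorem 1(b).** Since $p<5$, there is a Sobolev extremal $\psi$ with $\|\psi\|_V=R:=\sqrt{2y_0}$. Choose $c_0\in(0,1)$ with $c_0^2y_0+\delta>y_0$, and put $\xi=c_0\psi$. Then $J(\xi)=F(c_0^2y_0)<d$.

Choose $\zeta\in C_c^\infty((1,2);V)$ with

$$
\int_0^\infty\mu\|\zeta\|_V^2=2\delta,\qquad 2R\int_0^\infty\mu\|\zeta\|_V<d-J(\xi).
$$

By Cauchy–Schwarz, the second condition follows from the first when the support of $\zeta$ is short enough. Take the history $u_0(-s)=\xi+\zeta(s)$. Then

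$$
\mathscr E(0)=c_0^2y_0+\delta>y_0,\qquad E(0)=J(\xi)+\delta<d+\delta .
$$

Suppose there is a first time $t_1>0$ with $\|u(t_1)\|_V=R$. For $0\le t\le t_1$ we have $\|u(t)-\xi\|_V\le2R$, so

$$
\|u(t)-u_0(-s)\|_V^2\ge\|\zeta(s)\|_V^2-4R\|\zeta(s)\|_V .
$$

In $W$ and $D$, keep only the contribution of negative times. Since $\mu(t_1+s)-\int_0^{t_1}\mu'(t+s)\,dt=\mu(s)$, we get

$$
\frac12W(t_1)+\int_0^{t_1}D\ge\frac12\int_0^\infty\mu\,\big(\|\zeta\|_V^2-4R\|\zeta\|_V\big)>\delta-d+J(\xi).
$$

By (2.3), $J(u(t_1))<d$. But $J(u(t_1))\ge F(y_0)=d$, a contradiction. So $\|u(t)\|_V<R$ on $[0,T_{\max})$, and $u$ is global. ∎

## 5. A priori bounds for global solutions

In this section $u$ is global and $e:=1+E(0)$. By Corollary 7 and (2.3),

$$
e\ge1,\qquad 0\le E(t)\le e,\qquad \int_0^\infty(h^{m+1}+D)\le e .\tag{5.1}
$$

Fix $\varepsilon$ and $n$ as in Section 4.

**Lemma 8.** *For every $t\ge0$, we have $H(t)\le Ce$ and $\min_{[t,t+2]}P\le Ce$.*

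*Proof.* By (5.1), there is $t'\in[t,t+1]$ with $h(t')^{m+1}\le e$. Hence $\|u_t(t')\|_2\le C\sqrt e$. Let $S=\int_{t'}^{t'+1}\mathscr E$, and choose $t''\in[t',t'+1]$ with $\mathscr E(t'')\le S$. Then

$$
\|u(t')\|_2\le\|u(t'')\|_2+C\int_{t'}^{t'+1}h\le C(\sqrt S+\sqrt e).
$$

Apply (4.2) to $u(t'+\cdot)$ with $T=T_0$. Since $\phi\ge c$ on $[0,1]$,

$$
S\le C\big(e+|Y(t')|\big)\le C\big(e+\sqrt{eS}\big).
$$

Thus $\mathscr E(t'')\le S\le Ce$. Since $E\ge0$, we get $P(t'')\le(p+1)\mathscr E(t'')\le Ce$.

By (2.1), $H(t'')\le Ce$. Consequently $\int_t^{t''}X\le H(t'')/\mu(2)\le Ce$. Finally, (2.5) and (5.1) give

$$
H(t)\le H(t'')+C\int_t^{t''}(D+X)\le Ce .\qquad∎
$$

At any time when $P\ge e$, we have $2\mathscr E\le2e+\frac2{p+1}P\le3P$. By (2.1), $k(0)X\le2\mathscr E+2\sqrt{\ell HX}$. So Lemma 8 gives

$$
X\le3P,\qquad k(0)X\le\frac2{p+1}P+C\sqrt{eP}\qquad\text{whenever }P\ge e.\tag{5.2}
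$$

The next lemma shows that $P$ cannot double or halve too quickly. Set

$$
\theta=\frac{q-p-1}{5-p}\in(0,1),\qquad \nu=2\theta-\frac1m .
$$

**Lemma 9.** *Let $A\ge e$. If $P$ takes both values $A$ and $2A$ on an interval of length $\tau$, then $\tau^{-1}\le CA^\nu e^{1/m}$.*

*Proof.* Pass to a subinterval on which $A\le P\le2A$ and whose endpoints carry these two values. Since $q=(1-\theta)(p+1)+6\theta$, interpolation and (5.2) give there

$$
\|u\|_q^q\le P^{1-\theta}\|u\|_6^{6\theta}\le CA^{1+2\theta}.
$$

Since $f(u)u_t$ is integrable in space and time, the chain rule shows that $P$ is absolutely continuous, with

$$
|P'|=(p+1)|(f(u),u_t)|\le C\|u\|_q^p\,h .
$$

Integrating and using (5.1), we find

$$
A\le CA^{(1+2\theta)\frac m{m+1}}\,\tau^{\frac m{m+1}}\,e^{\frac1{m+1}} .
$$

Raise this to the power $(m+1)/m$. ∎

In the opposite direction, $P$ cannot stay large for long near a time when it is much smaller.

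**Lemma 10.** *There is an integer $L\ge1$, independent of $u$, with the following property. Let $I\subset[0,\infty)$ be a compact interval of length $\tau>0$, let $t_0\ge0$, and let $\Lambda\ge1$. Suppose that $B:=P(t_0)\ge e$, and that*

$$
P(t)\ge2^LB\quad\text{and}\quad|t-t_0|\le\Lambda\tau\qquad\text{for all }t\in I.
$$

*Then $B\le C_\Lambda\,e\,(1+\tau^{m-2})$.*

*Proof.* Fix a smooth odd function $G$ with $G=0$ on $[-1,1]$, $0\le G'\le1$, and $G'=1$ on $[2,\infty)$. Then

$$
|G(y)-y|\le2,\qquad |G(y)|\le\min\{|y|,|y|^m\}.
$$

Put $z=u-u(t_0)$ and $v=G(z)$. Since $G'$ is bounded and continuous, $v$ is continuous in $V$ and $v_t=G'(z)u_t$ is continuous in $L^2$.

Choose a smooth $\chi$ supported in the interior of $I$, with $0\le\chi\le1$, $\int_I\chi\ge\tau/2$ and $|\chi'|\le C/\tau$. Use $\varphi=\chi v$ in (2.2), and discard the term $\chi\,(u_t,v_t)\ge0$. This gives

$$
\int_I\chi\,\Theta\le-\int_I\chi'\,(u_t,v)+\int_I\chi\,(g(u_t),v),\tag{5.3}
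$$

where $\Theta=(f(u),v)-k(0)\langle u,v\rangle+\langle Z,v\rangle$.

*The left side.* We have $|u-v|\le|u(t_0)|+2$ pointwise, and $B\ge1$. Hence

$$
(f(u),v)\ge P-CP^{\frac p{p+1}}B^{\frac1{p+1}} .
$$

By (5.2) at time $t_0$, $\|v\|_V\le\|z\|_V\le\sqrt X+\sqrt{3B}$. Lemma 8 gives $\|Z\|_V\le C\sqrt e$. Using (5.2) on $I$ and $e\le B\le P$, we obtain

$$
k(0)\langle u,v\rangle-\langle Z,v\rangle\le\frac2{p+1}P+C\sqrt{BP}.
$$

Therefore, on $I$,

$$
\Theta\ge P\Big[\frac{p-1}{p+1}-C2^{-\frac L{p+1}}-C2^{-\frac L2}\Big],
$$

with $C$ independent of $L$ and $\Lambda$. Fix $L$ so that the bracket is at least $\frac{p-1}{2(p+1)}$. The left side of (5.3) is then at least $cB\tau$.

*The right side.* By Hölder's inequality and (5.1),

$$
\sup_I\|z\|_{m+1}^{m+1}\le(\Lambda\tau)^me,\qquad \int_Ih\le(\tau^me)^{\frac1{m+1}},\qquad\int_Ih^m\le(\tau e^m)^{\frac1{m+1}} .
$$

The two bounds on $|G|$ give $|(u_t,v)|\le h\|z\|_{m+1}^m$ and $|(g(u_t),v)|\le h^m\|z\|_{m+1}$. So the right side of (5.3) is at most $C_\Lambda\,e\,(\tau^{m-1}+\tau)$. Divide by $\tau$. ∎

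**Proposition 11.** *Every global solution satisfies $\mathscr E(0)\le Ce^\beta$ and $Y(0)\le Ce^{1-\alpha}$.*

*Proof.* **The bound on $\mathscr E(0)$.** Fix $\sigma$ with

$$
\sigma>0,\qquad\sigma\ge2-m,\qquad\sigma\nu<1,\tag{5.4}
$$

and put

$$
\beta_\sigma=\frac{1+\sigma/m}{1-\sigma\nu}=\frac{1+\sigma/m}{1+\sigma/m-2\theta\sigma}>1 .
$$

The choice $\sigma=m/(2m-1)$ satisfies (5.4), because $\theta<1$ and $m-(2-m)(2m-1)=2(m-1)^2\ge0$. It gives

$$
\beta_\sigma=\frac1{1-\theta}=\frac{5-p}{6-q}.
$$

If $m\ge2$, every small $\sigma>0$ satisfies (5.4), and $\beta_\sigma\to1$ as $\sigma\to0$. Since $\mathscr E(0)\le e+P(0)$, it suffices to prove $P(0)\le Ce^{\beta_\sigma}$.

By Lemma 8, there is a constant $C_0\ge1$ with $\min_{[0,2]}P\le C_0e$. Set $A_j=2^jC_0e$. We may assume $P(0)\ge A_1$. Choose $N\ge0$ with $A_{N+1}\le P(0)<A_{N+2}$, and define

$$
s_j=\min\{t\ge0:P(t)\le A_j\}\qquad(0\le j\le N+1).
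$$

Then $0\le s_{N+1}<s_N<\dots<s_0\le2$ and $P(s_j)=A_j$. For $0\le j\le N$, let $I_j=[s_{j+1},s_j]$ and let $\tau_j$ be its length. On $I_j$ we have $P\ge A_j$.

Choose $j\in\{0,\dots,N\}$ that maximizes $A_j\tau_j^\sigma$. We claim that

$$
A_j\tau_j^\sigma\le Ce .\tag{5.5}
$$

If $j<L$, this is immediate because $\tau_j\le2$. If $j\ge L$, maximality gives $\tau_{j-i}\le2^{i/\sigma}\tau_j$ for $0\le i\le L$. So with $t_0=s_{j-L}$ and $\Lambda=\sum_{i=0}^L2^{i/\sigma}$, we have $|t-t_0|\le\Lambda\tau_j$ on $I_j$. Lemma 10 applies with $I=I_j$ and $B=A_{j-L}$. Since $\tau_j\le2$, it yields

$$
A_j\le Ce\,(1+\tau_j^{m-2})\le Ce\,\tau_j^{-\sigma},
$$

by (5.4). This proves (5.5).

By maximality, $A_N\tau_N^\sigma\le Ce$. Lemma 9 on $I_N$ now gives

$$
A_N\le Ce\,\big(A_N^\nu e^{1/m}\big)^\sigma .
$$

Since $\sigma\nu<1$, we conclude that $P(0)<4A_N\le Ce^{\beta_\sigma}$.

**The bound on $Y(0)$.** By (2.1) and Lemma 8,

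$$
Q\le\sqrt{\ell HX}\le\varepsilon\mathscr E+Ce .
$$

Hence (4.1) gives $Y(0)\le CT\,(e+T^{-b_1}+T^{-b_2})$ for every $T>0$. Take $T=e^{-\alpha}$, for which $T^{-b_i}\le e$. ∎

**Proof of Theorem 2.** If $E(0)\ge d$, then $1+E(0)\le(1+1/d)E(0)$. For $C_*$ large, each of (i) and (ii) is therefore incompatible with Proposition 11. So the solution is not global. ∎

## 6. Proof of Theorem 3

Let $u$ be global. Corollary 7 gives $E_\infty\ge0$. Proposition 11, applied to each translate of $u$, gives

$$
\mathscr E(t)\le C(1+E(t))^\beta\le C(1+E(0))^\beta .
$$

In the rest of this section, constants may depend on $u$. It suffices to show that every sequence $t_j\to\infty$ has a subsequence along which the asserted convergence holds.

**The weak limit is stationary.** Pass to a subsequence with $u(t_j)\rightharpoonup\psi$ in $V$. Since $h\in L^{m+1}(0,\infty)$, for each fixed $s\in\mathbb R$ we have $\|u(t_j+s)-u(t_j)\|_{m+1}\to0$. Hence $u(t_j+s)\to\psi$ weakly in $V$ and, because $p<5$, strongly in $L^{p+1}$.

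The contribution of negative times to $Z(t)$ has norm at most $\sqrt{\kappa(t)H(t)}$, which tends to $0$. Dominated convergence then gives $Z(t_j+s)\rightharpoonup\ell\psi$ in $V$.

Use $\varphi=\chi(t-t_j)\xi$ in (2.2), where $\xi\in V$ and $\chi\in C_c^\infty(0,1)$ has integral $1$. The terms containing $u_t$ tend to zero. Since $k(0)-\ell=1$, the limit is $\langle\psi,\xi\rangle=(f(\psi),\xi)$. So $\psi$ is stationary, and

$$
x_*:=\|\psi\|_V^2=\|\psi\|_{p+1}^{p+1}.
$$

For every $s$, moreover,

$$
\mathscr E(t_j+s)\to\mathscr E_*:=E_\infty+\frac{x_*}{p+1}.
$$

**The convergence is strong.** Rewrite (2.4) as

$$
2\mathscr E=2P-X+(H-\ell X)+3\|u_t\|_2^2-2(g(u_t),u)-2Y'.\tag{6.1}
$$

For $R>0$, split the history in $H$ at the times $0$ and $t_j$. This gives

$$
\int_{t_j}^{t_j+R}(H-\ell X)\le\Big(\sup_{[0,\infty)}X\Big)\int_0^R\kappa+R\int_0^\infty\mu(t_j+s)X(-s)\,ds .
$$

The last integral tends to $0$ by dominated convergence.

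Average (6.1) over $[t_j,t_j+R]$ and let $j\to\infty$. The averages of $\|u_t\|_2^2$ and $(g(u_t),u)$ tend to $0$, and $Y$ is bounded. By Fatou's lemma, the lower limit of the averages of $X$ is at least $x_*$. Therefore

$$
2\mathscr E_*\le2x_*-x_*+\frac CR\Big(1+\int_0^R\kappa\Big).
$$

Since $\kappa(t)\to0$, letting $R\to\infty$ gives $2\mathscr E_*\le x_*$. In other words,

$$
\lim_{j\to\infty}\Big(\|u_t(t_j)\|_2^2+\|u(t_j)\|_V^2+W(t_j)\Big)\le\|\psi\|_V^2 .
$$

Together with $u(t_j)\rightharpoonup\psi$, this forces $u(t_j)\to\psi$ in $V$, $u_t(t_j)\to0$ in $L^2$, and $W(t_j)\to0$. It follows that $J(\psi)=E_\infty$, so $\psi\in\mathcal S$. ∎

**Remark (finite memory).** The estimates for global solutions use only the stated regularity, (2.2), (2.3) and $H(0)<\infty$. They do not use continuity of the history at $0$. They therefore apply when $u(t)=0$ for $t<0$ and $u(0)\in V$ is arbitrary.

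This case is the finite-memory equation of [12, 13], with a positive nonincreasing $C^1$ kernel $\tilde\mu$ and $l=1-\int_0^\infty\tilde\mu>0$. Indeed, the dilation $x=\sqrt l\,x'$ turns that equation into (1.1) with $\mu=\tilde\mu/l$ and $k(0)=1/l$. So, in our range of exponents, the global nonexistence assertions of Theorems 1(a) and 2, and the description of global solutions in Theorem 3, hold for that equation without condition (1.2).
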